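\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Diederich-Forn{\ae}ss Index and Boundary Decay]{The Diederich-Forn{\ae}ss Index and the Boundary Decay of Plurisubharmonic Functions on $C^2$ Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the strong Diederich-Forn{\ae}ss index of a relatively compact Stein domain with $C^2$ boundary in a Hermitian manifold without reference to defining functions. Whenever the index is positive, it is the supremum of the exponents $a$ for which some negative plurisubharmonic function decays like the $a$-th power of the boundary distance or faster. It suffices to check this decay along one nontangential sequence at each weakly pseudoconvex point. In particular, on a bounded pseudoconvex domain in $\C^n$ with $C^2$ boundary, the strong index, the weak index, and the hyperconvexity index are equal. The first equality answers a question of Harrington. The second can fail on Lipschitz domains.
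\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Throughout this paper, $M$ is a complex manifold of dimension $n\geq2$ with a smooth Hermitian metric, $\omega$ is the associated $(1,1)$-form, $\Omega$ is a relatively compact domain in $M$, and $\delta$ is the distance to $\partial\Omega$. When $\partial\Omega$ is $C^2$, the \emph{strong Diederich-Forn{\ae}ss index} $DF(\Omega)$ is the supremum of those $\eta\in(0,1)$ for which some $C^2$ defining function $\rho$ and some $C>0$ satisfy
\begin{equation}\label{eq:DF}
 i\ddbar(-(-\rho)^\eta)\geq C(-\rho)^\eta\omega\quad\text{on }\Omega.
\end{equation}
Two other indices make sense for any boundary. The \emph{weak Diederich-Forn{\ae}ss index} $DF_w(\Omega)$ is the supremum of those $a\in(0,1)$ for which some plurisubharmonic function $u$ on $\Omega$ satisfies $C^{-1}\delta^a\leq-u\leq C\delta^a$. The \emph{hyperconvexity index} $HC(\Omega)$ is defined in the same way, except that we only ask for $0<-u\leq C\delta^a$. The supremum of the empty set is taken to be $0$. For $C^2$ boundaries, the definitions give
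\begin{equation}\label{eq:trivial}
 DF(\Omega)\leq DF_w(\Omega)\leq HC(\Omega).
\end{equation}

The strong index is positive on pseudoconvex $C^2$ domains in Stein manifolds, by Diederich and Forn{\ae}ss \cite{DiFo77b}, and in $\C\mathbb{P}^n$, by Ohsawa and Sibony \cite{OhSi98}. It can be arbitrarily small, as the worm domains of \cite{DiFo77a} show. It controls the Sobolev regularity of the Bergman projection through the theorems of Berndtsson and Charpentier \cite{BeCh00} and Liu and Straube \cite{LiSt22}. The hyperconvexity index was introduced by Chen \cite{Che17}, who used it to estimate the Bergman kernel and the Bergman distance; see \cite{ChXi26} for recent work in this direction. Chen asks that $u$ be continuous, so his index lies between $DF(\Omega)$ and $HC(\Omega)$, and the equalities below apply to it as well.

Of the three indices, it is the strong one that has been described in terms of the boundary. Liu \cite{Liu19} reduced it to a differential inequality on $\partial\Omega$. Yum \cite{Yum21} and Adachi and Yum \cite{AdYu21} expressed this inequality through D'Angelo's form, and Dall'Ara and Mongodi \cite{DaMo21} showed that it only needs to be tested on the Levi core. For $C^2$ boundaries the description is due to Harrington \cite{Har22b}. Let $\N_P\subset T^{1,0}_P(\partial\Omega)$ be the null-space of the Levi-form at $P$, and let $\Sigma$ be the compact set of points at which $\N_P\neq\{0\}$. Theorem 1.1 of \cite{Har22b} states that, for Stein $\Omega$ and $0\leq\eta<1$, we have $\eta<DF(\Omega)$ exactly when some smooth function $h$ and some $C>0$ satisfy
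\begin{equation}\label{eq:Harrington}
 \ddbar h(Z,\bar Z)-i\beta_r(Z,\bar Z)\geq\frac{\eta}{1-\eta}\abs{\partial h(Z)-\alpha_r(Z)}^2+C|Z|^2
\end{equation}
for all $P\in\Sigma$ and $Z\in\N_P$. Here $r$ is a $C^2$ defining function for which $|dr|$ is also $C^2$, the form $\alpha_r$ is its D'Angelo form, and $\beta_r=-\frac i2(\partial\alpha_r-\bar\partial\alpha_r)$. Theorem 1.4 of the same paper converts \eqref{eq:Harrington} into a curvature inequality for a suitable Hermitian metric.

To derive \eqref{eq:Harrington}, one writes the plurisubharmonic function as $-(-re^{-h})^\eta$ and uses the fact that $h$ is $C^1$ up to the boundary. For the functions that define $DF_w(\Omega)$, the corresponding $h$ is merely bounded. For those that define $HC(\Omega)$, it need not be bounded. In \cite{Har22a}, Harrington proved for domains in $\C^n$ that the weak index can be computed with Lipschitz functions, and he left open whether $DF_w(\Omega)=DF(\Omega)$ when the boundary is $C^2$, even for the worm domain. We will show that neither the regularity of $u$ nor the lower bound on $-u$ is needed.

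Since \eqref{eq:DF} is a strict inequality, a general manifold requires a source of strict plurisubharmonicity. We say that $\Omega$ satisfies \emph{condition (S)} if there are a bounded negative function $u_0\in C^2(\Omega)$ and a constant $c>0$ with
\begin{equation}\label{eq:S}
 i\ddbar u_0\geq c(-u_0)\omega\quad\text{on }\Omega.
\end{equation}
No boundary behavior is prescribed for $u_0$. Condition (S) holds if $DF(\Omega)>0$. It also holds if there is a smooth strictly plurisubharmonic function near $\overline\Omega$, and so whenever $M$ is Stein. We say that a sequence $Q_j\in\Omega$ tends to $P\in\partial\Omega$ \emph{nontangentially} if $Q_j\to P$ and $\dist(Q_j,P)/\delta(Q_j)$ is bounded.

\begin{thm}\label{thm:main}
Suppose that $\Omega$ is a Stein domain with $C^2$ boundary, relatively compact in a Hermitian manifold of dimension $n\geq2$, and that $0\leq\eta<1$. The following statements are equivalent.
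\begin{enumerate}
\item $\eta<DF(\Omega)$.
\item Condition (S) holds, and there are $a\in(\eta,1)$, $C>0$, and a plurisubharmonic function $u$ on $\Omega$ with $C^{-1}\delta^a\leq-u\leq C\delta^a$.
\item Condition (S) holds, and there are $a\in(\eta,1)$, $C>0$, and a negative plurisubharmonic function $u$ on $\Omega$ with $-u\leq C\delta^a$.
\item Condition (S) holds, and there are $a\in(\eta,1)$ and a negative plurisubharmonic function $u$ on $\Omega$ such that each $P\in\Sigma$ is the nontangential limit of a sequence $Q_j$ with
\begin{equation}\label{eq:decay}
 \lim_{j\to\infty}\frac{u(Q_j)}{\delta(Q_j)^a}=0.
\end{equation}
\end{enumerate}
\end{thm}

In (4), the function $u$ need not be continuous or an exhaustion, and no uniformity in $P$ is required. Theorem \ref{thm:main} has the same hypotheses as the two main theorems of \cite{Har22b}. Hence (2), (3), and (4) may be added to both of those lists of equivalent conditions. Our proof does not use either theorem.

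\begin{cor}\label{cor:equal}
Let $\Omega$ be as in Theorem \ref{thm:main}. If condition (S) fails, then $DF(\Omega)=0$. If it holds, then
\[
 DF(\Omega)=DF_w(\Omega)=HC(\Omega).
\]
In particular, the three indices agree on every relatively compact pseudoconvex domain with nonempty $C^2$ boundary in $\C^n$, in a Stein manifold, or in $\C\mathbb{P}^n$.
\end{cor}

The pointwise condition (4) shows that the obstruction to a larger index can be seen at a single boundary point. This gives a form of Hopf's lemma in which the exponent $1$ is replaced by any exponent above the index. For a closed coordinate ball $B\subset\Omega$, let $u_B$ be the relative extremal function of $B$. This is the upper semicontinuous regularization of the supremum of all plurisubharmonic $u\leq0$ on $\Omega$ with $u\leq-1$ on $B$.

\begin{cor}\label{cor:Hopf}
Let $\Omega$ be as in Theorem \ref{thm:main}, and assume condition (S). If $DF(\Omega)<a<1$, then there is a point $P\in\Sigma$ such that
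\[
 \liminf_{j\to\infty}\frac{|u(Q_j)|}{\delta(Q_j)^a}>0
\]
for every negative plurisubharmonic function $u$ on $\Omega$ and every sequence $Q_j$ tending to $P$ nontangentially. Moreover, the following limit exists and has the stated value:
\begin{equation}\label{eq:limit}
 \lim_{t\to0^+}\frac{\log\sup_{\{\delta=t\}}|u_B|}{\log t}=DF(\Omega).
\end{equation}
\end{cor}

Results that assume a bound on $DF(\Omega)$ can now be applied under a one-sided decay estimate. We record three consequences.

\begin{cor}\label{cor:applications}
Let $\Omega\subset\C^n$ be bounded and pseudoconvex, with $C^2$ boundary.
\begin{enumerate}
\item The Bergman projection is bounded on $W^s(\Omega)$ for $0\leq s<\frac12HC(\Omega)$.
\item If $n=2$, $\partial\Omega$ is smooth, and $HC(\Omega)=1$, then the Bergman projection is bounded on $W^s(\Omega)$ for every $s\geq0$.
\item Let $\Omega'\subset\C^{n'}$ also be bounded and pseudoconvex, with $C^2$ boundary. If some proper holomorphic map $\Omega\to\Omega'$ is H\"older continuous of order $\vartheta\in(0,1]$, then $DF(\Omega)\geq\vartheta\,DF(\Omega')$.
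\end{enumerate}
\end{cor}

We will see that $DF_w(\Omega)<HC(\Omega)$ can occur when the boundary is only Lipschitz. Our methods do not settle the following.

\begin{question}
Is $DF_w(\Omega)=HC(\Omega)$ for bounded pseudoconvex domains in $\C^n$ with $C^{1,1}$ boundary? Does a Stein domain with $C^2$ boundary and $HC(\Omega)>0$ always satisfy condition (S)?
\end{question}

To prove Theorem \ref{thm:main}, we construct a solution of the boundary inequality by maximizing over the interior instead of taking boundary values. Roughly, for small $\mu>0$, $s$ slightly less than $a$, and $k$ slightly greater than $1$, we set
\[
 h(P)=\max_Q\left(-\frac1s\log(\mu-u(Q))+\frac1k\log\re\bigl(w(P,Q)^k\bigr)\right).
\]
Here $w(P,Q)$ is a complex normal coordinate centered at $P$, and $Q$ ranges over a cone with vertex $P$. The decay of $u$ forces the maximum to occur close to $P$. At an interior maximum we may move $Q$ with $P$ in any way that we like, and the best choice gives the boundary inequality with the constant $\frac{sk}{k-s}$. This constant tends to $\frac{a}{1-a}$ as $s\to a$ and $k\to1$. Maximizing against a penalty in two variables is a standard device in the theory of viscosity solutions \cite{CIL92}, and the final smoothing follows Richberg \cite{Ric68}. The main work lies in finding a penalty whose Hessian can be estimated when $\partial\Omega$ is only $C^2$.

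Section \ref{sec:examples} contains two examples. In Section \ref{sec:levi} we expand the complex Hessian of a defining function on both sides of the boundary, and in Section \ref{sec:weight} we use this expansion to construct the penalty. Section \ref{sec:necessary} derives the boundary inequality from \eqref{eq:decay}, and Section \ref{sec:sufficient} passes from the boundary inequality to \eqref{eq:DF}. The results stated above are proved in Section \ref{sec:proofs}. Some standard tools are collected in an appendix.

\section{Examples}\label{sec:examples}

Let $\Omega_\gamma\subset\C^2$, $\gamma>\frac\pi2$, be the worm domain of \cite{DiFo77a}, normalized so that its boundary contains the annulus $\{z_1=0,\ |\log|z_2|^2|\leq\gamma-\frac\pi2\}$. Liu \cite{Liu19} proved that $DF(\Omega_\gamma)=\frac{\pi}{2\gamma}$. By Corollary \ref{cor:equal},
\[
 DF_w(\Omega_\gamma)=HC(\Omega_\gamma)=\frac{\pi}{2\gamma}.
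\]
It was observed in \cite{Har22a} that a larger value of $DF_w(\Omega_\gamma)$ would improve the range of Sobolev regularity obtained from \cite{BeCh00}. We see that no such improvement is available.

Our second example is a bounded pseudoconvex Lipschitz domain $\Omega\subset\C^2$ with
\begin{equation}\label{eq:Lipschitz}
 HC(\Omega)=1\quad\text{and}\quad DF_w(\Omega)\leq\tfrac23.
\end{equation}
For large $T$, consider the half-strip $S=\{\zeta=x+iy:x>T,\ |y|<\frac\pi2\}$ and the function
\[
 F(\zeta)=\zeta+\sqrt\zeta\sin\sqrt\zeta+\cos\sqrt\zeta.
\]
On $\overline S$ we have
\[
 F'(\zeta)=1+\tfrac12\cos\sqrt\zeta=1+\tfrac12\cos\sqrt x+O(x^{-1/2}).
\]
Thus $\re F'>0$ and $|\im F|<\pi$, and so $f=e^{-F}$ is injective on $\overline S$. Set $D=f(S)$. Along the images of the two horizontal edges, $|\arg f|$ stays within $O(T^{-1/2})$ of $[\frac\pi4,\frac{3\pi}4]$, and the derivative of $\arg f$ with respect to $\log|f|$ is $O(T^{-1/2})$. These two curves therefore form a Lipschitz graph over the imaginary axis near $0$. The rest of $\partial D$ is smooth apart from two right angles. Let $\Omega=D\times\{|z_2|<1\}$.

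Write $\delta_D$ and $\delta_S$ for the boundary distances of $D$ and $S$. By Koebe's theorem, $\delta_D(f(\zeta))$ is comparable to $e^{-F(x)}\delta_S(\zeta)$. The positive superharmonic function $V=\min\{e^{-x}\cos y,x-T\}$ satisfies $V\leq Ce^{-x}\delta_S$. Since $F(x)=x+O(\sqrt x)$, we have $V\circ f^{-1}\leq C_a\delta_D^a$ for all $a<1$. The function $\max\{-V(f^{-1}(z_1)),|z_2|^2-1\}$ now shows that $HC(\Omega)=1$.

Next suppose that $u$ is plurisubharmonic on $\Omega$ and $-u$ is comparable to $\delta^a$, where $0<a<1$. Then $W(\zeta)=-u(f(\zeta),0)$ is superharmonic and comparable to $(e^{-F(x)}\delta_S(\zeta))^a$. For $x_0\geq T+2$, the minimum principle on $S\cap\{x>x_0\}$ gives $W(\zeta)\geq ce^{-aF(x_0)}\re e^{x_0-\zeta}$, with $c>0$ independent of $x_0$. Evaluating at $x_0+L$, we obtain
\[
 a\bigl(F(x_0+L)-F(x_0)\bigr)\leq L+C\quad\text{for all }L>0.
\]
If $x_0=(2\pi j)^2$ and $j\to\infty$, the left-hand side tends to $\frac32aL$. Hence $a\leq\frac23$, which proves \eqref{eq:Lipschitz}.

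\section{Levi-forms of Level Sets}\label{sec:levi}

From now on, $\Omega$ is as in Theorem \ref{thm:main}. In particular, $\partial\Omega$ is Levi pseudoconvex. We normalize so that $\ddbar f(Z,\bar Z)=\sum f_{j\bar l}Z^j\bar Z^l$ in holomorphic coordinates, and so that $i\ddbar f\geq c\,\omega$ means $\ddbar f(Z,\bar Z)\geq c|Z|^2$.

Fix a smooth real vector field $X$ near $\partial\Omega$ that is transverse to $\partial\Omega$ and points outward, and let $\Phi_t$ be its flow. On a small neighborhood $U$ of $\partial\Omega$, define $r$ by
\[
 r(\Phi_t(P))=t\quad\text{for }P\in\partial\Omega.
\]
In smooth real coordinates $(x',x_{2n})$ with $X=\partial/\partial x_{2n}$, the boundary is a graph $x_{2n}=f(x')$, and $r=x_{2n}-f(x')$. So $r$ is a defining function with the same regularity as $\partial\Omega$. Let $L$ be the $(1,0)$ vector field on $U$ that is orthogonal to $\ker\partial r$ and satisfies $\partial r(L)=1$. Set
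\[
 \alpha(Z)=\ddbar r(Z,\bar L)\quad\text{for }Z\in T^{1,0}(U),
\]
and write $\Lambda(W)=\ddbar r(W,\bar W)\geq0$ for the Levi-form of $W\in T^{1,0}(\partial\Omega)$. For $Y\in T^{1,0}_P(M)$, the vector $Y-\partial r(Y)L$ is tangential, and hence
\begin{equation}\label{eq:null}
 \ddbar r(Z,\bar Y)=\alpha(Z)\overline{\partial r(Y)}\quad\text{for }Z\in\N_P\text{ and }Y\in T^{1,0}_P(M).
\end{equation}

The next lemma is a two-sided counterpart of Lemma 7.2 in \cite{Har22b}. The form $b(Z)$ plays the role of $i\beta_r(Z,\bar Z)$. We will never need a formula for it.

\begin{lem}\label{lem:expansion}
After shrinking $U$, there are a continuous Hermitian form $b$ on $T^{1,0}(U)$ and a continuous, fiberwise linear map $Z\mapsto Z^\flat$ from $T^{1,0}(U)$ to $T^{1,0}(\partial\Omega)$, equal to the identity on $T^{1,0}(\partial\Omega)$, such that
\begin{multline}\label{eq:expansion}
 \ddbar r(Z,\bar Z)=\Lambda(Z^\flat)+r\left(b(Z)-|\alpha(Z)|^2\right)+2\re\left(\overline{\alpha(Z)}\,\partial r(Z)\right)\\
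 +O\left(r^2|Z|^2+|\partial r(Z)|^2\right)
\end{multline}
uniformly for $Z\in T^{1,0}(U)$.
\end{lem}

\begin{proof}
Let $\Pi Z=Z-\partial r(Z)L$. For $W\in T^{1,0}_P(\partial\Omega)$, set $T_tW=\Pi\left((d\Phi_tW)^{1,0}\right)$. Since $T_0$ is the identity, $T_t$ is an isomorphism onto the kernel of $\partial r$ in $T^{1,0}_{\Phi_t(P)}(M)$ for small $|t|$.

In the coordinates $(x',x_{2n})$, the first and second derivatives of $r$ are independent of $x_{2n}$, while the metric and the complex structure are smooth. Thus the coefficients of $\partial r$, $L$, and $\ddbar r$ have continuous $x_{2n}$-derivatives of every order. Taylor's theorem in $t$ gives a continuous Hermitian form $b_0$ on $T^{1,0}(\partial\Omega)$ with
\[
 \ddbar r(T_tW,\overline{T_tW})=\Lambda(W)+t\,b_0(W)+O(t^2|W|^2).
\]
For $Z$ based at $\Phi_t(P)$, define $Z^\flat=T_t^{-1}\Pi Z$ and $b(Z)=b_0(Z^\flat)+|\alpha(Z)|^2$. Then \eqref{eq:expansion} follows from the identity
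\[
 \ddbar r(Z,\bar Z)=\ddbar r(\Pi Z,\overline{\Pi Z})+2\re\left(\overline{\alpha(Z)}\,\partial r(Z)\right)-|\partial r(Z)|^2\alpha(L).\qedhere
\]
\end{proof}

Given $0<\eta<1$, we say that a real $C^2$ function $h$ satisfies the \emph{boundary inequality} at $P\in\Sigma$ if
\begin{equation}\label{eq:BI}
 \ddbar h(Z,\bar Z)-b(Z)>\frac{\eta}{1-\eta}\abs{\partial h(Z)-\alpha(Z)}^2\quad\text{for all }Z\in\N_P\setminus\{0\}.
\end{equation}
The unit null vectors over $\Sigma$ form a compact set. Therefore \eqref{eq:BI} persists when $P$ is moved slightly within $\Sigma$ and $h$ is perturbed slightly in $C^2$.

\section{A Two-Point Weight}\label{sec:weight}

We first need a substitute for the translation $P+v$. Cover a compact neighborhood of $\partial\Omega$ by finitely many holomorphic charts $\phi_j$, take a subordinate partition of unity $\chi_j$, and set
\[
 v(P,Q)=\sum_j\chi_j(P)\,(d\phi_j|_P)^{-1}\bigl(\phi_j(Q)-\phi_j(P)\bigr)\in T^{1,0}_P(M)
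\]
for $Q$ close to $P$. This map is smooth, it is holomorphic in $Q$, it vanishes at $Q=P$, and its differential in $Q$ at that point is the identity. Let $v\mapsto e_P(v)$ be its local inverse, which is smooth in $(P,v)$ and holomorphic in $v$.

Below, $\zeta$ runs over $\{1,i,-1,-i\}$. Writing $v=v(P,Q)$, we define the $C^2$ functions
\begin{equation}\label{eq:w}
 w(P,Q)=-\frac12\sum_\zeta\bar\zeta\,r(e_P(\zeta v)),\qquad
 \sigma(P,Q)=\sum_\zeta\bigl(r(e_P(\zeta v))-r(P)\bigr).
\end{equation}
Taylor's theorem gives $w=-2\partial r_P(v)+O(|v|^2)$ and $\sigma=O(|v|^2)$. The function $-2\partial r_P(v)$ is only $C^1$ in $P$, which is why we replace it by the finite difference $w$. The Hessian of $w$ will contain values of the Levi-form at nearby points, and these cannot be estimated well enough on a $C^2$ boundary. The same values appear with a positive sign in the Hessian of $\sigma$, so a multiple of $\sigma$ will absorb them.

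For $P\in\partial\Omega$, let $n_P=-L/|L|$, and let $A_P=-2\partial r(n_P)>0$. We decompose $v\in T^{1,0}_P(M)$ as
\[
 v=z\,n_P+v',\qquad z\in\C,\quad v'\in T^{1,0}_P(\partial\Omega).
\]
With $Q=e_P(v)$, we then have
\begin{equation}\label{eq:depth}
 w(P,Q)=A_Pz+O(|v|^2),\qquad r(Q)=-A_P\re z+O(|v|^2).
\end{equation}
Fix $1<k<2$ and $0<\theta_0<\frac{\pi}{2k}$, and define the cone
\[
 \Gamma_P=\set{v:z\neq0,\ |\arg z|\leq\theta_0,\ |v'|\leq|z|}.
\]
Given $K>0$ and $0<\epsilon\leq1$, our weight is
\begin{equation}\label{eq:Theta}
 \Theta(P,Q)=\frac1k\log\re(w^k)-\epsilon\frac{|v|^2}{|w|^2}+K\frac{\sigma}{|v|}.
\end{equation}
It is $C^2$ in a neighborhood in $M\times M$ of each pair $(P,e_P(v))$ with $P\in\partial\Omega$ and $v\in\Gamma_P$ small. Set $g(\theta)=\frac1k\log\cos k\theta$, so that $g''=-k(1+(g')^2)$. By \eqref{eq:depth}, uniformly for such pairs,
\begin{equation}\label{eq:Theta_value}
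 \Theta(P,e_P(v))=\log(A_P|z|)+g(\arg z)-\frac{\epsilon}{A_P^2}\left(1+\frac{|v'|^2}{|z|^2}\right)+O(|z|).
\end{equation}

For each $P\in\partial\Omega$ we use a holomorphic chart from a fixed finite atlas, chosen so that $P$ lies in a fixed compact subset of the chart. In this chart, set $y=Q-P$. For $Z\in\N_P$ and $\lambda\in\C$, consider the holomorphic disc in $M\times M$ given by
\begin{equation}\label{eq:disc}
 t\mapsto\bigl(P+tZ,\ P+tZ+(1+t\lambda)y\bigr).
\end{equation}
Subscripts $t$ and $\bar t$ will denote derivatives along this disc at $t=0$, and we put $m=|Z|+|\lambda|$.

\begin{lem}\label{lem:weight}
Given $k$ and $\theta_0$, there are constants $K>0$ and $C_1>0$ such that for each $0<\epsilon\leq1$ there is $d_\epsilon>0$ with the following property. Let $P\in\partial\Omega$ and $Q=e_P(v)$, where $v\in\Gamma_P$ and $|z|\leq d_\epsilon$. Then there is a complex linear form $\nu=\nu(Z,\lambda)$ on $\N_P\times\C$ such that
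\begin{align}
 |\lambda|&\leq C_1(|Z|+|\nu|),\label{eq:nu}\\
 \abs{\Theta_t-\alpha(Z)-\nu}&\leq C_1\epsilon m,\label{eq:first}\\
 \Theta_{t\bar t}&\geq b(Z)-k|\nu|^2-C_1\epsilon m^2\label{eq:second}
\end{align}
for all $(Z,\lambda)\in\N_P\times\C$.
\end{lem}

\begin{proof}
All $O$ and $o$ terms refer to the limit $y\to0$ and are uniform in $P$, $v\in\Gamma_P$, $Z$, and $\lambda$. We abbreviate $\alpha=\alpha(Z)$, $b=b(Z)$, and $w_0=-2\partial r_P(y)$. On the cone, the quantities $|w_0|$, $|w|$, $|v|$, and $|y|$ are comparable, and $w=w_0+O(|y|^2)$.

In the chart, $e_P(\zeta v(P,Q))=P+\zeta y+R_\zeta(P,y)$, where $R_\zeta$ is smooth and vanishes to second order at $y=0$ for every $P$. Along \eqref{eq:disc}, the first and second derivatives of $R_\zeta$ are therefore $O(m|y|^2)$ and $O(m^2|y|^2)$. The function $|v|^2$ is also smooth and vanishes to second order at $y=0$. Hence the first and second derivatives of $\log|v|$ are $O(m)$ and $O(m^2)$.

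Let $r^\zeta$ denote the function $r(e_P(\zeta v(P,Q)))$ of $(P,Q)$. Put $Q_\zeta=e_P(\zeta v)$ and $Z_\zeta=Z+\zeta\lambda y$, regarded as a vector at $Q_\zeta$. Since $r$ is $C^2$, the estimates on $R_\zeta$ give
\begin{equation}\label{eq:rzeta}
 r^\zeta_t=\partial r_{Q_\zeta}(Z_\zeta)+O(m|y|^2),\qquad
 r^\zeta_{t\bar t}=\ddbar r_{Q_\zeta}(Z_\zeta,\bar Z_\zeta)+O(m^2|y|^2).
\end{equation}
Define the linear form
\[
 \gamma=\lambda+\frac{1}{\partial r_P(y)}\sum_{j,l}\frac{\partial^2r}{\partial z_j\partial z_l}(P)Z^jy^l,
\]
and note that $\gamma=\lambda+O(|Z|)$. We expand $\partial r$ about $P$, using $\partial r_P(Z)=0$, the identity \eqref{eq:null}, and the uniform continuity of the second derivatives of $r$. This yields
\begin{equation}\label{eq:dr}
 \partial r_{Q_\zeta}(Z_\zeta)=-\tfrac12\left(\zeta\gamma w_0+\bar\zeta\alpha\bar w_0\right)+o(m|y|).
\end{equation}
We also have $r(Q_\zeta)=-\re(\zeta w_0)+O(|y|^2)$, as well as $\alpha(Z_\zeta)=\alpha+o(m)$ and $b(Z_\zeta)=b+o(m^2)$. Substitute these relations and \eqref{eq:dr} in \eqref{eq:expansion}. The two terms containing $|\alpha|^2$ cancel, and we obtain
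\begin{equation}\label{eq:ddr}
 r^\zeta_{t\bar t}=\Lambda(Z_\zeta^\flat)-\re\bigl(\zeta w_0(b+\bar\alpha\gamma)\bigr)+o(m^2|y|).
\end{equation}

Set $D=\sum_\zeta\Lambda(Z_\zeta^\flat)$. Each summand is nonnegative by pseudoconvexity, so
\[
 \Bigl|\sum_\zeta\bar\zeta\,\Lambda(Z_\zeta^\flat)\Bigr|\leq D.
\]
We now sum over $\zeta$ as in \eqref{eq:w}, using $\sum\zeta=\sum\zeta^2=0$ and $\ddbar r_P(Z,\bar Z)=0$. From \eqref{eq:rzeta}, \eqref{eq:dr}, and \eqref{eq:ddr}, we find
\begin{gather*}
 w_t=\gamma w_0+o(m|y|),\qquad w_{\bar t}=\bar\alpha w_0+o(m|y|),\\
 w_{t\bar t}=(b+\bar\alpha\gamma)w_0+O(D)+o(m^2|y|),\\
 \sigma_t=o(m|y|),\qquad\sigma_{t\bar t}=D+o(m^2|y|).
\end{gather*}
Write $\log w=\xi+i\theta$. Since $(\log w)_{t\bar t}=w_{t\bar t}/w-w_tw_{\bar t}/w^2$ and $b$ is real, it follows that
\begin{gather*}
 \xi_t=\frac{\gamma+\alpha}{2}+o(m),\qquad\theta_t=\frac{\gamma-\alpha}{2i}+o(m),\\
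 \xi_{t\bar t}=b+O(D/|y|)+o(m^2),\qquad\theta_{t\bar t}=O(D/|y|)+o(m^2).
\end{gather*}

With $\theta$ evaluated at $(P,Q)$, define
\[
 \nu=(i+g'(\theta))\frac{\gamma-\alpha}{2i}.
\]
Then $|\gamma-\alpha|\leq2|\nu|$, which gives \eqref{eq:nu}. The first term of \eqref{eq:Theta} is $\xi+g(\theta)$. Since $|\theta|\leq\theta_0+o(1)$, the values $g'(\theta)$ and $g''(\theta)$ are bounded. Using $g''=-k|i+g'|^2$, we get
\begin{align*}
 (\xi+g(\theta))_t&=\alpha+\nu+o(m),\\
 (\xi+g(\theta))_{t\bar t}&=b-k|\nu|^2+O(D/|y|)+o(m^2).
\end{align*}
The function $|v|^2/|w|^2=\exp(2\log|v|-2\xi)$ is bounded on the cone, and hence
\[
 \left(|v|^2/|w|^2\right)_t=O(m),\qquad\left(|v|^2/|w|^2\right)_{t\bar t}=O(m^2+D/|y|).
\]
Finally, since $\sigma=O(|y|^2)$,
\[
 (\sigma/|v|)_t=o(m),\qquad(\sigma/|v|)_{t\bar t}=D/|v|+o(m^2).
\]
None of these estimates involves $\epsilon$ or $K$. We may therefore fix $K$ so large that $KD/|v|$ dominates all of the $O(D/|y|)$ terms whenever $\epsilon\leq1$. The remaining errors in $\Theta_t$ and $\Theta_{t\bar t}$ are $O(\epsilon m)+o(m)$ and $O(\epsilon m^2)+o(m^2)$. This proves \eqref{eq:first} and \eqref{eq:second} once $d_\epsilon$ is small.
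\end{proof}

\section{The Boundary Inequality: Necessity}\label{sec:necessary}

\begin{prop}\label{prop:necessary}
Assume condition (S), and let $0<\eta<a<1$. Let $u$ be a negative plurisubharmonic function on $\Omega$ such that each $P\in\Sigma$ is the nontangential limit of a sequence satisfying \eqref{eq:decay}. Then some $h\in C^\infty(M)$ satisfies \eqref{eq:BI} at every point of $\Sigma$.
\end{prop}

\begin{proof}
We may assume that $\Sigma\neq\emptyset$, and that the function $u_0$ in \eqref{eq:S} satisfies $-1\leq u_0<0$.

\emph{Step 1: Choice of constants.} Choose $\tau>0$ so small that $s=(1-\tau)a$ is larger than both $\eta$ and $\tau$. Then choose $1<k<2$ so close to $1$ that
\[
 \kappa=\frac{sk}{k-s}>\frac{\eta}{1-\eta}.
\]
Put $c_0=\tau c$, where $c$ is the constant in \eqref{eq:S}.

Fix $\theta_1\in(\frac{\pi}{2k},\frac\pi2)$, and consider the planar sets
\[
 G=\set{\tfrac12<|\zeta|<4,\ |\arg\zeta|<\theta_1},\qquad\Delta=\set{|\zeta-\tfrac52|\leq\tfrac12}.
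\]
On $\Delta$ we have $2\leq|\zeta|\leq3$ and $|\arg\zeta|<\frac\pi8$, so $\log|\zeta|+g(\arg\zeta)>0$ there. By Lemma \ref{lem:potential}(1), there is $c_H>0$ such that every positive superharmonic function $W$ on $G$ satisfies
\begin{equation}\label{eq:Harnack}
 W(e^{i\theta})\geq c_H\min_\Delta W\quad\text{for }|\theta|\leq\tfrac{\pi}{2k}.
\end{equation}
Since $g(\theta)\to-\infty$ as $\theta\to\frac\pi{2k}$, we may choose $\theta_0\in(\frac\pi8,\frac{\pi}{2k})$ with
\begin{equation}\label{eq:theta0}
 s^{-1}\log c_H-g(\theta_0)>1.
\end{equation}

Let $K$ and $C_1$ be given by Lemma \ref{lem:weight}. Step 4 will produce a constant $C_2$ that depends only on the choices made so far. Fix $0<\epsilon\leq1$ with
\begin{equation}\label{eq:epsilon}
 C_2\epsilon<\min\set{\kappa-\frac{\eta}{1-\eta},\ \frac{c_0}{2}}.
\end{equation}
This determines $\Theta$. Let $A=\max_{\partial\Omega}A_P$, and choose $R>2$ so large that
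\begin{equation}\label{eq:R}
 s^{-1}\log\left(1-\frac{\log2}{\log R}\right)>-\frac{\epsilon}{4A^2}.
\end{equation}
Define the larger cone
\[
 \tilde\Gamma_P=\set{v:z\neq0,\ |\arg z|\leq\theta_1,\ |v'|\leq R|z|}.
\]
Finally, choose $0<d_0\leq d_\epsilon$ so small that the following hold for all $P\in\partial\Omega$.
\begin{itemize}
\item If $v\in\tilde\Gamma_P$ and $|z|\leq2d_0$, then $e_P(v)\in\Omega$, and $\delta(e_P(v))$ is uniformly comparable to $|z|$. This is possible by \eqref{eq:depth}.
\item If $v\in\Gamma_P$ and $|z|\leq d_0$, then the error in \eqref{eq:Theta_value} is less than $\frac14\min\{1,\epsilon A^{-2}\}$ in absolute value.
\item For the same $v$, and $Q=e_P(v)$, we have $|y|^2\leq\epsilon$, and $|Z|_Q^2\geq\frac23|Z|_P^2$ for all constant vectors $Z$ in the chart.
\end{itemize}

\emph{Step 2: The maximization problem.} We will choose constants $\mu>0$ and $0<d_1<d_0/3$, and a smooth plurisubharmonic function $\tilde u\geq u$ on $\Omega$. On the open set $\{\tilde u<0\}$ we will then define
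\[
 V=(\mu-\tilde u)^{1-\tau}(-u_0)^\tau,\qquad\psi=-\frac1s\log V,\qquad f(P,Q)=\psi(Q)+\Theta(P,Q).
\]
The functions $\psi_1=-\log(\mu-\tilde u)$ and $\psi_0=-\log(-u_0)$ satisfy
\[
 \ddbar\psi_1(Y,\bar Y)\geq|\partial\psi_1(Y)|^2,\qquad\ddbar\psi_0(Y,\bar Y)\geq|\partial\psi_0(Y)|^2+c|Y|^2.
\]
Since $s\psi=(1-\tau)\psi_1+\tau\psi_0$ and $s<1$, convexity of $|\cdot|^2$ gives
\begin{equation}\label{eq:psi}
 \ddbar\psi(Y,\bar Y)\geq s|\partial\psi(Y)|^2+c_0|Y|^2,
\end{equation}
regardless of the choice of $\mu$ and $\tilde u$. In particular, $V=e^{-s\psi}$ is plurisuperharmonic.

Consider the compact subset of $\Omega$ given by
\[
 S_0=\set{e_P(v):P\in\Sigma,\ v\in\Gamma_P,\ d_0/3\leq|z|\leq d_0}.
\]
Choose $c_1>0$ with $u\leq-2c_1$ on $S_0$. We will require that $\tilde u\leq-c_1$ on $S_0$. Then there is a constant $C_0$, independent of $\mu$, $d_1$, and $\tilde u$, such that
\begin{equation}\label{eq:outer}
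 f(P,e_P(v))\leq C_0\quad\text{for }P\in\Sigma,\ v\in\Gamma_P,\ d_0/3\leq|z|\leq d_0.
\end{equation}

We next use the decay of $u$ to find points at which $f$ is larger than $C_0$. Fix $P\in\Sigma$, and let $Q_j=e_P(v_j)$ tend to $P$ nontangentially and satisfy \eqref{eq:decay}. By \eqref{eq:depth}, there is $0<c_2\leq\frac12$ such that $\re z_j\geq c_2|v_j|$ for large $j$. For large $j$, the function $v\mapsto-u(e_P(|v_j|v))$ is positive and superharmonic on the fixed convex set $\{|v|<2,\ \re z>c_2/2\}$. Apply Lemma \ref{lem:potential}(1) to the ball $\{|v-n_P|\leq\frac1{10}\}$ and the compact set $\{|v|=1,\ \re z\geq c_2\}$. We obtain points $Q_j'=e_P(\hat v_j)$ with
\[
 \bigl|\hat v_j-|v_j|n_P\bigr|\leq|v_j|/10\quad\text{and}\quad|u(Q_j')|\leq C|u(Q_j)|.
\]
The vectors $\hat v_j$ are interior to $\Gamma_P$, and $\delta(Q_j')$ is comparable to $\delta(Q_j)$. By \eqref{eq:Theta_value}, $\Theta(P,Q_j')\geq\log\delta(Q_j')-C$. Hence \eqref{eq:decay} shows that, for large $j$, the point $Q=Q_j'$ satisfies
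\begin{equation}\label{eq:test}
 v(P,Q)\in\operatorname{int}\Gamma_P,\qquad|z|<d_0,\qquad-\frac1a\log(2|u(Q)|)+\Theta(P,Q)>C_0.
\end{equation}
For fixed $Q$, these conditions are open in $P$. Since $\Sigma$ is compact, there is a finite set $\mathcal Q\subset\Omega$ such that each $P\in\Sigma$ satisfies \eqref{eq:test} for some $Q\in\mathcal Q$. Set
\[
 \mu=\min_{Q\in\mathcal Q}|u(Q)|>0.
\]
If $Q\in\mathcal Q$ and $u(Q)\leq\tilde u(Q)<0$, then $V(Q)\leq(2|u(Q)|)^{1-\tau}$. Since $(1-\tau)/s=1/a$, condition \eqref{eq:test} then implies $f(P,Q)>C_0$.

By Lemma \ref{lem:potential}(3), $-u_0$ is bounded below by a positive multiple of $\delta$. Wherever $\tilde u<0$, we also have $\mu-\tilde u\geq\mu$. At such points, \eqref{eq:Theta_value} gives
\[
 f(P,e_P(v))\leq C_\mu+\left(1-\frac\tau s\right)\log|z|\quad\text{for }v\in\Gamma_P,\ |z|\leq d_0,
\]
with $C_\mu$ independent of $\tilde u$. Since $\tau<s$, we may choose $0<d_1<d_0/3$ so that the right-hand side is at most $C_0$ when $|z|=d_1$. The points of $\mathcal Q$ have positive distance from $\partial\Omega$. So we may also arrange that $|z|>d_1$ whenever $P\in\Sigma$ and $Q\in\mathcal Q$ satisfy \eqref{eq:test}.

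It remains to choose $\tilde u$. Let $S$ be the compact subset of $\Omega$ consisting of all $e_P(v)$ with $P\in\Sigma$, $v\in\tilde\Gamma_P$, and $d_1/2\leq|z|\leq2d_0$. On a Stein manifold, every plurisubharmonic function is the pointwise limit of a decreasing sequence of smooth plurisubharmonic functions \cite[Theorem 5.5]{FoNa80}. On each compact set, the maxima of such a sequence decrease to the maximum of the limit. We may therefore take $\tilde u\geq u$ with $\tilde u<0$ on $S$ and $\tilde u\leq-c_1$ on $S_0$.

For $P\in\Sigma$, define
\begin{equation}\label{eq:H}
 H(P)=\max\set{f(P,e_P(v)):v\in\Gamma_P,\ d_1\leq|z|\leq d_0}.
\end{equation}
The admissible pairs $(P,v)$ form a compact set on which $f$ is continuous, so $H$ is upper semicontinuous. By construction, $H>C_0$ on $\Sigma$.

\emph{Step 3: The maximum is interior.} Let $v$ be a maximizer in \eqref{eq:H}. By \eqref{eq:outer} and the choice of $d_1$, we have $d_1<|z|<d_0/3$.

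Suppose that $\theta=\arg z$ equals $\pm\theta_0$. The function $\zeta\mapsto V(e_P(\zeta e^{-i\theta}v))$ is positive and superharmonic on $G$, since the points involved lie in $S$. By \eqref{eq:Harnack}, there is $\zeta_*\in\Delta$ such that $v_*=\zeta_*e^{-i\theta}v$ satisfies
\[
 \psi(e_P(v_*))\geq\psi(e_P(v))+s^{-1}\log c_H.
\]
The vector $v_*$ is admissible in \eqref{eq:H}, and it has the same ratio $|v'|/|z|$ as $v$. By \eqref{eq:Theta_value} and \eqref{eq:theta0}, replacing $v$ by $v_*$ increases $f$ by at least
\[
 s^{-1}\log c_H+\log|\zeta_*|+g(\arg\zeta_*)-g(\theta_0)-\tfrac12>0.
\]
This contradicts the maximality of $v$.

Suppose instead that $|v'|=|z|$. The function $\zeta\mapsto V(e_P(zn_P+\frac\zeta2v'))$ is positive and superharmonic on $\{|\zeta|<R\}$, and its value at $\zeta=2$ is $V(e_P(v))$. By Lemma \ref{lem:potential}(2) and \eqref{eq:R}, there is $|\zeta_*|\leq1$ such that the admissible vector $v_*=zn_P+\frac{\zeta_*}{2}v'$ satisfies
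\[
 \psi(e_P(v_*))>\psi(e_P(v))-\frac{\epsilon}{4A^2}.
\]
By \eqref{eq:Theta_value}, replacing $v$ by $v_*$ increases $\Theta$ by at least $\frac{3\epsilon}{4A^2}-\frac{\epsilon}{2A^2}=\frac{\epsilon}{4A^2}$. So $f$ increases, which is again a contradiction.

Thus $v$ is an interior point of the region in \eqref{eq:H}, and $Q=e_P(v)$ is a critical point of $f(P,\cdot)$.

\emph{Step 4: The inequality at the maximum.} Keep $P$ and $Q$ as in Step 3. For $Z\in\N_P$, let
\[
 E(Z)=\partial_Pf(Z)-\alpha(Z),
\]
where $\partial_P$ acts on the first variable at $(P,Q)$. Since $Q$ is a critical point, along every disc \eqref{eq:disc} we have $f_t=E(Z)+\alpha(Z)$, whatever the value of $\lambda$.

Let $\nu$ be the form from Lemma \ref{lem:weight}. By \eqref{eq:nu}, $\nu(0,1)\neq0$. Hence there is a unique complex linear function $\lambda=\lambda(Z)$ on $\N_P$ for which
\[
 \nu=-\frac{s}{k-s}E(Z).
\]
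With this choice, \eqref{eq:nu} gives $m\leq C(|Z|+|E(Z)|)$, and \eqref{eq:first} gives
\[
 \abs{\psi_t-(E(Z)-\nu)}\leq C_1\epsilon m.
\]
The second component of \eqref{eq:disc} is holomorphic, with velocity $Z+\lambda y$. So \eqref{eq:psi} and the last requirement on $d_0$ imply
\[
 \psi_{t\bar t}\geq s|\psi_t|^2+c_0|Z+\lambda y|_Q^2\geq s|\psi_t|^2+\frac{c_0}{2}|Z|^2-C\epsilon m^2.
\]
We add \eqref{eq:second} to this, and observe that
\[
 s|E(Z)-\nu|^2-k|\nu|^2=\frac{sk^2-ks^2}{(k-s)^2}|E(Z)|^2=\kappa|E(Z)|^2.
\]
The result is
\[
 f_{t\bar t}-b(Z)\geq\kappa|E(Z)|^2+\frac{c_0}{2}|Z|^2-C_2\epsilon\left(|Z|^2+|E(Z)|^2\right).
\]
Here $C_2$ depends only on $s$, $k$, $c_0$, $C_1$, and the fixed charts and metric, as claimed in Step 1. By \eqref{eq:epsilon},
\begin{equation}\label{eq:touch}
 f_{t\bar t}-b(Z)>\frac{\eta}{1-\eta}\abs{f_t-\alpha(Z)}^2\quad\text{for }Z\in\N_P\setminus\{0\}.
\end{equation}

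\emph{Step 5: Conclusion.} Extend $\lambda$ to a linear function on $\C^n$. For $P'\in M$ near $P$, define
\[
 q(P')=P'+\bigl(1+\lambda(P'-P)\bigr)y,\qquad h_P(P')=f(P',q(P')).
\]
The function $h_P$ is $C^2$. For $Z\in\N_P$, the function $t\mapsto h_P(P+tZ)$ is the restriction of $f$ to the disc used in Step 4. So \eqref{eq:touch} says that $h_P$ satisfies \eqref{eq:BI} at $P$. We have $h_P(P)=H(P)$. By Step 3, the vector $v(P',q(P'))$ is admissible in \eqref{eq:H} for all $P'\in\Sigma$ near $P$, and hence $h_P\leq H$ at these points. Lemma \ref{lem:patching} now provides the required function $h$.
\end{proof}

\section{The Boundary Inequality: Sufficiency}\label{sec:sufficient}

The following proposition goes back to Liu \cite{Liu19}, and it corresponds to Proposition 9.2 in \cite{Har22b}. That result assumes that $|dr|$ is $C^2$, which may fail for our $r$, so we include a proof.

\begin{prop}\label{prop:sufficient}
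Let $0<\eta<1$, and suppose that $h\in C^\infty(M)$ satisfies \eqref{eq:BI} at every point of $\Sigma$. Then \eqref{eq:DF} holds for some defining function that equals $re^{-h}$ near $\partial\Omega$ and has the same regularity as $\partial\Omega$.
\end{prop}

\begin{proof}
On $U\cap\Omega$, set $\Psi=h-\log(-r)$ and $\varphi=-(-re^{-h})^\eta=-e^{-\eta\Psi}$. Then
\[
 \ddbar\varphi(Z,\bar Z)=\eta(-\varphi)\left(\ddbar\Psi(Z,\bar Z)-\eta|\partial\Psi(Z)|^2\right).
\]
We claim that the last factor is at least $c|Z|^2$ near $\partial\Omega$, for some $c>0$.

Put $\nu=\alpha(Z)+\partial r(Z)/(-r)$ and $E=\partial h(Z)-\alpha(Z)$, so that $\partial\Psi(Z)=E+\nu$. By \eqref{eq:expansion},
\begin{equation}\label{eq:interior}
 \ddbar\Psi(Z,\bar Z)-\eta|\partial\Psi(Z)|^2=\frac{\Lambda(Z^\flat)}{-r}+\mathcal{H}(Z,\nu)+O\left(|r|(|Z|^2+|\nu|^2)\right),
\end{equation}
where
\begin{align*}
 \mathcal H(Z,\nu)&=\ddbar h(Z,\bar Z)-b(Z)+|\nu|^2-\eta|E+\nu|^2\\
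 &=\ddbar h(Z,\bar Z)-b(Z)-\frac{\eta}{1-\eta}|E|^2+(1-\eta)\abs{\nu-\frac{\eta}{1-\eta}E}^2.
\end{align*}
The Hermitian form $\mathcal H$ is continuous on $T^{1,0}(U)\times\C$. By \eqref{eq:BI}, it is positive definite on $\N_P\times\C$ for every $P\in\partial\Omega$.

If the claim fails, there are nonzero vectors $Z_j$, based at points of $\Omega$ tending to some $P\in\partial\Omega$, for which \eqref{eq:interior} is at most $|Z_j|^2/j$. Normalize so that $|Z_j|^2+|\nu_j|^2=1$, and pass to a subsequence with limit $(Z,\nu)\neq0$. Since $\partial r(Z_j)=(-r)(\nu_j-\alpha(Z_j))\to0$, the vector $Z$ is tangential. The terms $\Lambda(Z_j^\flat)/(-r)$ are nonnegative and bounded above, so $\Lambda(Z)=0$. By pseudoconvexity, $Z\in\N_P$. Discarding these nonnegative terms and taking the limit gives $\mathcal H(Z,\nu)\leq0$. This contradiction proves the claim.

It remains to extend $\varphi$ to all of $\Omega$. Choose a closed collar of $\partial\Omega$ on whose part inside $\Omega$ the claim holds, and choose $t_0>0$ so that $\varphi<-2t_0$ on the inner edge of this collar. Let $\chi$ be a smooth, convex, nondecreasing function that is constant on $(-\infty,-2t_0]$ and is the identity on $[-t_0,\infty)$. Then $\chi(\varphi)$ extends by a constant to a negative plurisubharmonic function on $\Omega$. It is strictly plurisubharmonic outside a compact set $S\subset\Omega$.

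Since $\Omega$ is Stein, there is $\phi\in C^\infty_0(\Omega)$ that is strictly plurisubharmonic near $S$. For small $t>0$, the function $\tilde\varphi=\chi(\varphi)+t\phi$ is negative and strictly plurisubharmonic on $\Omega$, and it equals $\varphi$ near $\partial\Omega$. The function $\rho=-(-\tilde\varphi)^{1/\eta}$, extended across the boundary by $re^{-h}$, satisfies \eqref{eq:DF}.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (1) holds, then \eqref{eq:DF} holds for some $\rho$ and some exponent $a\in(\eta,1)$. Taking $u=u_0=-(-\rho)^a$ gives (2). Clearly (2) implies (3), and (3) implies (4) after a slight decrease of $a$.

Assume (4), and choose $\eta<\eta'<a$. Proposition \ref{prop:necessary} gives a smooth solution of \eqref{eq:BI} with exponent $\eta'$. By Proposition \ref{prop:sufficient}, $DF(\Omega)\geq\eta'>\eta$.
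\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equal}]
We have just seen that $DF(\Omega)>0$ implies condition (S). If (S) holds and $0\leq\eta<HC(\Omega)$, then statement (3) of Theorem \ref{thm:main} holds, so $\eta<DF(\Omega)$. Together with \eqref{eq:trivial}, this gives the equalities. The domains in the last assertion are Stein and have $DF(\Omega)>0$, by \cite{DiFo77b} and \cite{OhSi98}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Hopf}]
The function $u_B$ is plurisubharmonic, takes values in $[-1,0]$, and equals $-1$ in the interior of $B$. By the maximum principle, it is negative. Every negative plurisubharmonic function $u\not\equiv-\infty$ satisfies
\begin{equation}\label{eq:extremal}
 |u|\geq\bigl|\max_Bu\bigr|\cdot|u_B|\quad\text{on }\Omega.
\end{equation}
Let $DF(\Omega)<a<1$. Statement (1) of Theorem \ref{thm:main} fails for $\eta=DF(\Omega)$, so statement (4) fails for $u_B$ and $a$. Hence there is $P\in\Sigma$ such that $|u_B(Q_j)|/\delta(Q_j)^a$ has a positive lower limit along every nontangential sequence $Q_j\to P$. By \eqref{eq:extremal}, the same is true for every $u$.

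In particular, $|u_B|\geq c\delta^a$ on the curve $t\mapsto e_P(tn_P)$ for small $t>0$, and $\delta$ takes every small positive value on this curve. So the upper limit of the quotient in \eqref{eq:limit} is at most $DF(\Omega)$. When $DF(\Omega)=1$, this bound follows instead from Lemma \ref{lem:potential}(3). For the lower limit, apply \eqref{eq:extremal} to $u=-(-\rho)^\eta$ to get $|u_B|\leq C\delta^\eta$ whenever \eqref{eq:DF} holds. When $DF(\Omega)=0$, use $|u_B|\leq1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:applications}]
Berndtsson and Charpentier \cite{BeCh00} proved that the Bergman projection is bounded on $W^s(\Omega)$ for $0\leq s<\frac12DF(\Omega)$. Liu and Straube \cite[Corollary 2]{LiSt22} proved that it is bounded for all $s\geq0$ on smooth bounded pseudoconvex domains in $\C^2$ of index one. Thus (1) and (2) follow from Corollary \ref{cor:equal}. Note that Proposition \ref{prop:sufficient} yields smooth defining functions when the boundary is smooth.

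For (3), the map $F$ in question extends continuously to $\overline\Omega$ and sends $\partial\Omega$ into $\partial\Omega'$. Hence $\dist(F(Q),\partial\Omega')\leq C\delta(Q)^\vartheta$. Composing plurisubharmonic functions with $F$ gives $HC(\Omega)\geq\vartheta\,HC(\Omega')$, and we apply Corollary \ref{cor:equal} to both domains.
\end{proof}

\appendix

\section{Superharmonic Functions and Patching}

We use three classical lower bounds for positive superharmonic functions.

\begin{lem}\label{lem:potential}
\begin{enumerate}
\item Let $G\subset\mathbb{R}^N$ be a bounded domain, $B\subset G$ a closed ball, and $S\subset G$ a compact set. There is $c>0$ such that every positive superharmonic function $W$ on $G$ satisfies $W\geq c\min_BW$ on $S$.
\item If $R>2$ and $W$ is positive and superharmonic on $\{\zeta\in\C:|\zeta|<R\}$, then
\[
 W(2)\geq\left(1-\frac{\log2}{\log R}\right)\min_{|\zeta|\leq1}W.
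\]
\item If $u$ is a negative plurisubharmonic function on a relatively compact domain $\Omega\subset M$ with $C^2$ boundary, then $-u\geq c\delta$ on $\Omega$ for some $c>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take the infimum of all positive superharmonic functions on $G$ that are at least $1$ on $B$. Its lower semicontinuous regularization is superharmonic and equals $1$ in the interior of $B$. It is therefore positive, and it has a positive minimum on $S$. It also lies below $W/\min_BW$.

For (2), compare $W$ with a multiple of $1-\log|\zeta|/\log R$ on the annulus $1<|\zeta|<R$.

Statement (3) is Hopf's lemma. It is applied in finitely many holomorphic charts, using interior tangent balls of a fixed radius.
\end{proof}

The last lemma is Richberg's argument \cite{Ric68}, applied to the inequality \eqref{eq:BI}.

\begin{lem}\label{lem:patching}
Let $H:\Sigma\to\mathbb{R}$ be upper semicontinuous. Suppose that each $P\in\Sigma$ has a neighborhood in $M$ carrying a $C^2$ function $h_P$ such that $h_P$ satisfies \eqref{eq:BI} at $P$, $h_P(P)=H(P)$, and $h_P\leq H$ on $\Sigma$ near $P$. Then some $h\in C^\infty(M)$ satisfies \eqref{eq:BI} at every point of $\Sigma$.
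\end{lem}

\begin{proof}
For each $P$, choose a coordinate ball $B_P=\{|x-P|<t_P\}$ and a constant $\epsilon_P>0$. If both are small, then $h_P\leq H$ on $\Sigma\cap\overline{B_P}$, and
\[
 \tilde h_P(x)=h_P(x)+\epsilon_P\left(\tfrac12t_P^2-|x-P|^2\right)
\]
satisfies \eqref{eq:BI} on $\Sigma\cap\overline{B_P}$. The set $\{x\in\Sigma\cap B_P:\tilde h_P(x)>H(x)\}$ is open in $\Sigma$ and contains $P$. Finitely many of these sets cover $\Sigma$; denote the corresponding balls and functions by $B_j$ and $\tilde h_j$. There is $\epsilon>0$ such that $\tilde h_j\leq H-2\epsilon$ on $\Sigma\cap\partial B_j$ for every $j$.

Let $\max_\epsilon$ be the regularized maximum of \cite[Lemma I.5.18]{Dem12}. It is smooth, convex, and nondecreasing in each argument, and it commutes with the addition of a constant to all arguments. Any argument that lies at least $2\epsilon$ below another may be omitted. On $\bigcup_jB_j$, define
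\[
 h(x)=\max\nolimits_\epsilon\set{\tilde h_j(x):x\in B_j}.
\]
If $x\in\Sigma\cap\partial B_j$, then there is $l$ with $x\in B_l$ and $\tilde h_l(x)>H(x)\geq\tilde h_j(x)+2\epsilon$. So $\tilde h_j$ may be omitted near $x$, and it follows that $h$ is $C^2$ near $\Sigma$.

At each point of $\Sigma$ there are weights $p_j\geq0$ with $\sum p_j=1$ such that
\[
 \partial h=\sum p_j\,\partial\tilde h_j\quad\text{and}\quad i\ddbar h\geq\sum p_j\,i\ddbar\tilde h_j.
\]
The right-hand side of \eqref{eq:BI} is convex in $\partial h$, so $h$ satisfies \eqref{eq:BI} on $\Sigma$. To finish, multiply $h$ by a cutoff function equal to $1$ near $\Sigma$, and approximate the product in $C^2$ by a smooth function.
\end{proof}

\end{document}
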